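\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Rigidity for periodic magnetic fields\\ without conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bialy proved that on a conformally flat torus a non-zero magnetic field creates conjugate points on every energy level, and conjectured that this is true for all metrics. We prove it for every metric having one non-zero conformal vector field, and for every metric whose conformal class is H\"older close to a flat one. In dimension at most six we prove it on a $C^2$ neighbourhood of each metric having a non-zero conformal vector field. The magnetic field may be arbitrarily strong and need not be exact, and no energy level is excluded. The conjecture for general metrics is not settled here.
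\end{abstract}

\section{Introduction}

A Riemannian torus without conjugate points is flat. This theorem is due to E.~Hopf \cite{H} in dimension two and to Burago and Ivanov \cite{BI} in general. The conformally flat case had been treated by Knauf \cite{K} and by Croke and Fathi \cite{CF}. Bialy \cite{B} added a magnetic field to that case and showed that absence of conjugate points on a single energy level forces the field to vanish. He conjectured that conformal flatness can be dropped.

Two later results apply to general metrics. Assenza, Marshall Reber and Terek \cite{AMT} extended Green's integral inequality \cite{G} to magnetic flows. For a non-zero field, their inequality gives conjugate points at low energies, and at all energies if the total scalar curvature is non-negative. The latter condition fails for some metrics arbitrarily close to a flat one. Contreras \cite{C} proved, for exact fields, that almost every level below Ma\~n\'e's critical value of the universal cover has conjugate points. His argument reaches a prescribed level only under a Palais--Smale condition.

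Here we keep the full conclusion of \cite{B}, for every field and every level, and weaken the assumption on the metric. A conformally flat $n$-torus has $n$ commuting conformal vector fields. We show that one is enough, and that it rules out the magnetic field on any closed manifold. We also prove the conjecture on an open set of conformal classes containing the flat ones, with no symmetry assumed.

\section{Main Results}

All data are smooth. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $\beta$ be a closed 2-form on $M$. The magnetic flow is the Hamiltonian flow of $H=\frac12|p|_g^2$ for the form $\omega_0+\pi^*\beta$ on $T^*M$. Its trajectories satisfy
$$
\nabla_{\dot q}\dot q=Y\dot q,\qquad \la Yu,w\ra=\beta(w,u).
$$
As in \cite{B}, two points of an orbit are conjugate if the linearised flow takes a non-zero vertical vector at one of them to a vertical vector at the other. Multiplying $\beta$ by a constant is equivalent to changing the energy, so we work on the level $\{H=1/2\}$.

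\begin{theorem}\label{T1}
Let $g$ be a metric on $\T^n$ which satisfies one of the following conditions.
\begin{itemize}
\item[(a)] It has a conformal vector field which is not identically zero.
\item[(b)] It is conformal to a metric $k$ with $\|k-g_0\|_{C^\alpha}<\delta$, where $g_0$ is flat, $0<\alpha<1$, and $\delta=\delta(g_0,\alpha)>0$ is sufficiently small.
\item[(c)] We have $n\le6$ and $\|g-g_0\|_{C^2}<\delta$, where $g_0$ satisfies (a) and $\delta=\delta(g_0)>0$ is sufficiently small.
\end{itemize}
If $\beta$ is a closed 2-form for which the level $\{H=1/2\}$ has no conjugate points, then $\beta\equiv0$ and $g$ is flat.
\end{theorem}

\begin{remark}
Each of (a) and (b) contains the main theorem of \cite{B}. The constants $\delta$ do not depend on $\beta$, and the conformal factor in (b) is unrestricted. Persistence of conjugate points under perturbation does not give such uniformity: $\beta$ ranges over an unbounded set, and a flat metric with $\beta=0$ has no conjugate points to perturb.
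\end{remark}

Part (a) comes from a statement about all closed manifolds. For a vector field $Z$ put
\begin{equation}\label{Q}
Q(Z)=\int_M\Big(|\nabla Z|^2-\Ric(Z,Z)\Big)
=\int_M\Big(\tfrac12|L_Zg|^2-(\dv Z)^2\Big).
\end{equation}
Integrals over $M$ are always taken with the volume of $g$. The equality is Yano's formula \cite{Ya}, and $Q$ is the second variation of the energy of the identity map \cite{S}.

\begin{theorem}\label{T2}
Suppose that $Q(Z)\le0$ for some vector field $Z\not\equiv0$ on $M$. If the level $\{H=1/2\}$ has no conjugate points, then $\beta\equiv0$ and $Z$ is parallel.
\end{theorem}

\begin{remark}\label{R2}
A conformal field has $Q(Z)=-\frac{n-2}{n}\int_M(\dv Z)^2\le0$. The hypothesis also holds for $Z=\partial/\partial z$ and any metric $dz^2+e^{2f(z,x)}g_N$ on $S^1\times N$ with $\dim N\ge2$. We do not assume that $Z$ preserves $\beta$. The new assertion is the vanishing of $\beta$; we claim no novelty for geodesic flows.
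\end{remark}

Part (b) comes from the next theorem, whose smallness assumption is explicit and involves no derivatives.

\begin{theorem}\label{T3}
Let $n\ge3$, $M=\R^n/\Lambda$ for a lattice $\Lambda$, and $g=e^{2f}\sum(\delta_{ij}+h_{ij})\,dq_i\,dq_j$. Suppose that the symmetric matrix $h$ satisfies
\begin{equation}\label{TT}
\tr h=0,\qquad \sum_i\partial_ih_{ij}=0,\qquad -\frac1{20n}I\le h\le\frac1{20n}I .
\end{equation}
If no orbit on $\{H=1/2\}$ has two conjugate points less than time $\tau$ apart, then
\begin{equation}\label{time}
\int_M\Big(|\partial h|^2+|\partial f|^2+e^{2f}|Y|^2\Big)\le\frac{C_n}{\tau^2}\int_Me^{2f}.
\end{equation}
Here $C_n$ depends only on $n$, the norms of $\partial h$ and $\partial f$ are Euclidean, and $|Y|$ is the Hilbert--Schmidt norm with respect to $g$.
\end{theorem}

Like \cite{H}, \cite{G} and \cite{B}, we integrate a Riccati relation over the energy level. The coordinate fields in the proof of Theorem \ref{T3} play the role that they have in \cite{B}, where a search for good coordinates is proposed. The first two conditions in (\ref{TT}) are the transverse-traceless gauge familiar from relativity \cite{Yo}. The gain over \cite{B} comes from the square term of the Riccati equation. Its unknown has a prescribed skew part and a prescribed action on the velocity, and these constraints bound the square from below.

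\section{Proofs}

We begin by deducing (a) and (b) of Theorem \ref{T1}. In case (a), Theorem \ref{T2} and Remark \ref{R2} give $\beta\equiv0$, and then $g$ is flat by \cite{BI}. Every metric on $\T^2$ is conformally flat and so satisfies (a). Hence in (b) and (c) we may assume $n\ge3$.

\begin{lemma}\label{L1}
If $\delta(g_0,\alpha)$ is small, every metric as in (b) is isometric to a metric as in Theorem \ref{T3}.
\end{lemma}

Letting $\tau\to\infty$ in (\ref{time}) now shows that $f$ and $h$ are constant and $Y=0$, which is (b). Part (c) is proved after Theorems \ref{T2} and \ref{T3}. The proofs of all lemmas are collected at the end of the section.

We identify the level with the unit tangent bundle $S$, with points $(q,v)$. The flow preserves $d\mu=d\sigma\,d\mathrm{vol}_g$, where $\sigma$ is the rotation invariant probability measure on the fibre $S_q$. A dot denotes covariant differentiation along orbits. The linearised equation of motion is
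\begin{equation}\label{Jac}
\ddot J-Y\dot J+KJ=0,\qquad Kw=R(w,v)v-(\nabla_wY)v,
\end{equation}
and conjugate points are pairs of zeros of a non-trivial solution. In place of the measurable Green bundle (\cite{G}, \cite{CI}) we use a smooth substitute.

\begin{lemma}\label{L2}
Suppose that no two conjugate points on $S$ are less than time $\tau$ apart, and put $\lambda=4/\tau$. There is a smooth field of endomorphisms $A(q,v)$ of $T_qM$ such that
\begin{equation}\label{Ricc}
A-A^*=Y,\qquad \la(\dot A+K)w,w\ra+|Aw|^2\le\lambda^2|w|^2\quad\text{for all }w.
\end{equation}
Its symmetric part has operator norm at most $(\lambda^2+\max_S|K|)^{1/2}$.
\end{lemma}

For a vector field $W$ along an orbit, (\ref{Ricc}) gives
\begin{equation}\label{W}
\frac d{dt}\la AW,W\ra+|AW-\dot W|^2\le|\dot W|^2-\la YW,\dot W\ra-\la KW,W\ra+\lambda^2|W|^2 .
\end{equation}
Put $b=A^*v=Av-Yv$ and $s=\la b,v\ra$. Taking $W=v$ gives the first of the inequalities
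\begin{equation}\label{b}
\dot s+|b|^2\le\lambda^2,\qquad |s|\le\lambda,\qquad \int_S|b|^2d\mu\le\lambda^2\mu(S).
\end{equation}
The second follows by looking at the extrema of $s$, and the third by integration. Next let $W=Z(q)$ be a vector field on $M$. The terms containing $Y$ or $\nabla Y$ on the right of (\ref{W}) are odd in $v$, so
\begin{equation}\label{Z}
n\int_S|AZ-\nabla_vZ|^2d\mu\le Q(Z)+n\lambda^2\int_M|Z|^2 .
\end{equation}
Finally, the function $a=\tr A$ satisfies
\begin{equation}\label{trace}
\dot a+|A|^2+\Ric(v,v)-\ell(v)\le n\lambda^2,\qquad |A|^2\ge\tfrac14|Y|^2,
\end{equation}
where $\ell(v)=\tr\big(w\mapsto(\nabla_wY)v\big)$ is linear in $v$.

\medskip\noindent{\bf Proof of Theorem \ref{T2}}

Let $\lambda\to0$ in Lemma \ref{L2}. The fields $A$ stay uniformly bounded, say by $C$. By (\ref{b}) and (\ref{Z}), both $b$ and $D=AZ-\nabla_vZ$ tend to zero in $L^2(S)$. Set
$$
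\xi=Z-\la Z,v\ra v,\qquad y=\nabla_vZ-\la Z,v\ra Yv .
$$
Then
\begin{equation}\label{xi}
\la\nabla_vZ,v\ra=\la Z,b\ra-\la D,v\ra,\qquad A\xi=y+D-\la Z,v\ra b .
\end{equation}
The first identity shows in the limit that $Z$ is a Killing field. The second gives $|y|\le C|\xi|$ almost everywhere, and hence everywhere by continuity.

Where $Z\ne0$, put $\nu=Z/|Z|$. At $v=\pm\nu$ we have $\xi=0$, while $y$ takes the values
\begin{equation}\label{ypm}
y_\pm=\pm\nabla_\nu Z-YZ .
\end{equation}
Both values must vanish, so $\nabla_ZZ=0$ and $YZ=0$ on $M$. Since $Z$ is Killing, $\la\nabla_wZ,Z\ra=-\la\nabla_ZZ,w\ra=0$ for all $w$. Thus $|Z|$ is constant, and we normalise it to $1$.

The integral curves of $Z$ and of $-Z$ are therefore magnetic trajectories. Restrict (\ref{trace}) to the two invariant sections $v=\pm Z(q)$, add the results and integrate over $M$. The terms $\dot a$ integrate to zero because $\dv Z=0$, and the terms $\ell(\pm Z)$ cancel. Using $Q(Z)\le0$ we get
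$$
\int_M\Big(\tfrac14|Y|^2+|\nabla Z|^2\Big)\le\int_M\Big(\tfrac14|Y|^2+\Ric(Z,Z)\Big)\le n\lambda^2\,\mathrm{vol}(M).
$$
Letting $\lambda\to0$ gives $Y=0$ and $\nabla Z=0$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T3}}

In this proof $c$ and $C$ denote positive constants depending only on $n$. Put
$$
\eps=\frac1{20n},\qquad k=I+h,\qquad Z_i=\frac{\partial}{\partial q_i},\qquad
\mathcal Q=\sum_iQ(Z_i),\qquad \mathcal V=\int_Me^{2f},
$$
and let $\mathcal E$ be the left side of (\ref{time}). We write $Z$ for the $n$-tuple $(Z_i)$, and for any $n$-tuple $W$ of vector fields over $S$ we set $\|W\|^2=n\sum_i\int_S|W_i|^2d\mu$. By (\ref{Z}),
\begin{equation}\label{upper}
\|AZ-\nabla_vZ\|^2\le\mathcal Q+n^2\lambda^2\mathcal V .
\end{equation}

To bound the left side from below, we first replace $A$ by
$$
B=A-b\otimes v-v\otimes b+s\,v\otimes v .
$$
Then $B-B^*=Y$, $B^*v=0$ and $|A-B|^2\le2|b|^2$. Multiply the first inequality of (\ref{b}) by $e^{2f}$ and integrate by parts. Since $|s|\le\lambda$ and $|df(v)|\le Ce^{-f}|\partial f|$, we obtain
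\begin{equation}\label{AB}
\|(A-B)Z\|^2\le C\int_Se^{2f}|b|^2d\mu\le C\big(\lambda^2\mathcal V+\lambda\sqrt{\mathcal V\mathcal E}\big).
\end{equation}

Split $B=B_e+B_o$ into its even and odd parts in $v$. The field $\nabla_vZ_i$ is odd, so
$$
\|BZ-\nabla_vZ\|^2=\|B_eZ\|^2+\|B_oZ-\nabla_vZ\|^2 .
$$
The skew part of $B_e$ is $Y/2$, which gives $\|B_eZ\|^2\ge c\int_Me^{2f}|Y|^2$. The odd part is symmetric and satisfies $B_ov=0$. Its contribution is estimated by two lemmas, in which
$$
G_{ijl}=e^{-2f}\partial_ig_{jl},\qquad G^\pm_{ijl}=\tfrac12(G_{ijl}\pm G_{jil}),
$$
$$
c_-=\frac1{(1+\eps)^2},\qquad c_+=\frac{1-\eps}{2(n+2)(1+\eps)^3},
$$
and arrays of coordinates carry the Euclidean norm.

\begin{lemma}\label{L3}
Let $B_o(v)$, $v\in S_q$, be a continuous family of symmetric endomorphisms with $B_o(v)v=0$. Then
$$
n\sum_i\int_{S_q}|B_oZ_i-\nabla_vZ_i|^2d\sigma\ge c_-|G^-|^2+c_+|G^+|^2 .
$$
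\end{lemma}

\begin{lemma}\label{L4}
Under (\ref{TT}) we have $\mathcal Q\le\int_M|\partial h|^2$ and
$$
\int_M\big(c_-|G^-|^2+c_+|G^+|^2\big)\ge\mathcal Q+c\int_M\big(|\partial h|^2+|\partial f|^2\big).
$$
\end{lemma}

Granting the lemmas, we have
\begin{equation}\label{lower}
\|BZ-\nabla_vZ\|^2\ge\mathcal Q+c\,\mathcal E .
\end{equation}
We may assume $\mathcal E>0$ and $\lambda^2\mathcal V=\eta\mathcal E$ with $\eta\le1$, since otherwise (\ref{time}) holds. Then (\ref{upper}) and (\ref{AB}) give
$$
\|AZ-\nabla_vZ\|\le C\sqrt{\mathcal E},\qquad \|(A-B)Z\|\le C\eta^{1/4}\sqrt{\mathcal E}.
$$
Expanding the square and using (\ref{upper}) again, we find
$\|BZ-\nabla_vZ\|^2\le\mathcal Q+C\eta^{1/4}\mathcal E$.
By (\ref{lower}), $\eta$ is bounded below by a positive constant depending only on $n$. This is (\ref{time}). $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T1}(c)}

Let $3\le n\le6$ and let $Z\not\equiv0$ be a conformal field of $g_0$. Suppose that $g_m\to g_0$ in $C^2$ and that the pairs $(g_m,\beta_m)$ have no conjugate points on $\{H=1/2\}$. It suffices to show that $g_0$ is flat, because (b) then applies to $g_m$ for all large $m$.

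Apply Lemma \ref{L2} to each pair, with $\lambda_m\to0$. We drop the index $m$ and keep the notation $\xi,y,D$ from the proof of Theorem \ref{T2}. Constants are independent of $m$, and $o(1)$ refers to $m\to\infty$. The pointwise bound on $A$ is no longer uniform, so we use weighted integral bounds. For a Lipschitz function $w\ge0$ on $S$ which is even in $v$, (\ref{trace}) gives
\begin{equation}\label{weight}
\int_Sw\big(|A|^2+\Ric(v,v)-n\lambda^2\big)d\mu\le\int_S\dot w\,a\,d\mu .
\end{equation}
Taking $w=1$ shows that $A$ and $Y$ are bounded in $L^2$. By (\ref{b}) and (\ref{Z}), $b$ and $D$ tend to zero in $L^2$. Hence (\ref{xi}) shows that $Z$ is Killing for $g_0$ and that $A\xi=y+o(1)$ in $L^2$.

The field $Z$ has no zeros. Indeed, it preserves each $g_0$-harmonic 1-form $\vartheta$, so $\vartheta(Z)$ is constant. If $Z$ had a zero, all these constants would vanish. The product of $n$ harmonic 1-forms would then vanish on the dense set $\{Z\ne0\}$, contrary to the cohomology ring of $\T^n$.

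\smallskip\noindent{\em Step 1: the vectors $y_\pm$ of (\ref{ypm}) tend to zero in $L^2(M)$.}
Put $r=|\xi|$ and $e_1=\xi/r$. Let $U$ be the compression to $v^\perp$ of the symmetric part $A-Y/2$ of $A$, and put $U_{11}=\la Ue_1,e_1\ra$. Differentiating $r^2=|Z|^2-\la Z,v\ra^2$ gives $r\dot r=\la y,\xi\ra$. Therefore, in $L^2$,
$$
r\dot r=r^2U_{11}+o(1),\qquad a=\tr U+o(1).
$$
Fix a small $\rho>0$ and take $w=\max(r,\rho)^{3-n}$ in (\ref{weight}). The integral of $w$ is bounded independently of $\rho$, since $r$ vanishes simply in codimension $n-1$. So
\begin{equation}\label{Hardy}
\int_{r>\rho}r^{3-n}\Big(|U|^2+(n-3)U_{11}\tr U\Big)d\mu\le C+o(1),
\end{equation}
where here and below the constants are independent of $\rho$. Minimising over the $(n-2)\times(n-2)$ block of $U$ orthogonal to $e_1$ gives
\begin{equation}\label{block}
|U|^2+(n-3)U_{11}\tr U\ge2|Ue_1|^2-\gamma_nU_{11}^2,\qquad
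\gamma_n=\frac{(n-2)(n-3)^2}4-n+4 .
\end{equation}
For $n=3,4,5,6$ the values of $\gamma_n$ are $1,\frac12,2,7$. In each case $2-\gamma_n/(n-1)\ge3/5$.

Write $v=\pm\cos\theta\,\nu+\sin\theta\,e$, where $e$ is a unit vector in $\nu^\perp$ and $0\le\theta\le\pi/2$. Then $r=|Z|\sin\theta$, and $d\sigma$ is a constant multiple of $\sin^{n-2}\theta\,d\theta\,de$. With $\kappa=1+|Y|$ we have $|y_\pm|\le C\kappa$ and
$$
e_1=\mp e+O(r),\qquad rUe_1=y_\pm+O(r\kappa)+o(1),
$$
the last term being small in $L^2$. On $\{r>\rho\}$ the right side of (\ref{block}) is thus
$$
r^{-2}\big(2|y_\pm|^2-\gamma_n\la y_\pm,e\ra^2\big)+O(r^{-1}\kappa^2)+o(1),
$$
where now $o(1)$ is small in $L^1$. The mean of the bracket over $e$ is at least $\frac35|y_\pm|^2$. The integral of $r^{2-n}\kappa^2$ over $S$ is bounded, whereas the integral of $r^{1-n}$ over the part $r>\rho$ of either hemisphere is at least $c\log(1/\rho)$. So (\ref{Hardy}) yields
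$$
c\log(1/\rho)\int_M\big(|y_+|^2+|y_-|^2\big)\le C+o(1).
$$
Let $m\to\infty$ and then $\rho\to0$. This proves Step 1. It follows that $YZ\to0$ in $L^2$ and that $\nabla_ZZ=0$ for $g_0$. As before, we can normalise $|Z|_{g_0}\equiv1$.

\smallskip\noindent{\em Step 2: $Y\to0$ in $L^2(M)$.}
The function $z=\la Z,v\ra$ has derivative $\dot z=\la\nabla_vZ,v\ra-\la YZ,v\ra$, which tends to zero in $L^2$. Choose a smooth even function $F\ge0$ such that $F(z)$ has mean $1$ on the unit spheres of $g_0$. Taking $w=F(z)$ in (\ref{weight}) gives
$$
\limsup_{m\to\infty}\ \frac14\int_M|Y|^2\le-\int_SF(z)\Ric(v,v)\,d\mu,
$$
with the right side computed for $g_0$. As $F$ concentrates at $\pm1$, the right side tends to $-\int_M\Ric(Z,Z)$. This number is non-positive because $Q(Z)\le0$ for $g_0$.

\smallskip\noindent{\em Step 3: $g_0$ is flat.}
Let $W(q,v,t)\in T_qM$ be smooth on $TM\times\R$ and zero for large $|t|$. Integrating (\ref{W}) along all orbits, with the dot now including $\partial_t$, we get
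$$
\int_{S\times\R}\Big(|\dot W|^2-\la YW,\dot W\ra-\la KW,W\ra+\lambda^2|W|^2\Big)d\mu\,dt\ge0 .
$$
The field $\dot W$ differs from the corresponding derivative along the geodesic flow by $O(|Y|)$. The term containing $\nabla Y$ is $O(\|Y\|_{L^1})$, as one sees by integrating first in $v$ and $t$ and then by parts on $M$. By Step 2 we can pass to the limit, and obtain for the geodesic flow of $g_0$
$$
\int_{S\times\R}\Big(|\dot W|^2-\la R(W,v)v,W\ra\Big)d\mu\,dt\ge0 .
$$
Each orbit in $S\times\R$ meets $S\times\{0\}$ exactly once. We can therefore prescribe $W$ along one geodesic, extend it smoothly to the nearby ones, and multiply it by a cut-off function of the initial vector. Shrinking the cut-off shows that the index form of every geodesic segment is non-negative. Thus $g_0$ has no conjugate points, and it is flat by \cite{BI}. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{L1}}

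We take $g_0$ to be the Euclidean metric of $\R^n/\Lambda$, and seek new coordinates $q'=q+\zeta(q)$, with $\zeta$ periodic and of mean zero. Put $F=I+D\zeta$ and
$$
N=\frac{n\,F^{-T}kF^{-1}}{\tr(F^{-T}kF^{-1})},\qquad P(k,F)=(\det F)\,F^{-1}N .
$$
In the new coordinates $g$ is conformal to $N$, and $\tr N=n$. By the Piola identity,
$$
(\dv P)_j:=\sum_i\partial_iP_{ij}=(\det F)\sum_i\frac{\partial N_{ij}}{\partial q'_i}.
$$
So we need a small solution of $\dv P(k,I+D\zeta)=0$. The linearisation in $\zeta$ at $(k,\zeta)=(I,0)$ is $-L$, where
$$
L\zeta=\Delta\zeta+\Big(1-\frac2n\Big)\nabla\dv\zeta .
$$
This operator has constant coefficients, is strongly elliptic, and is invertible on fields of mean zero. By the Schauder estimates, $L^{-1}\dv$ is bounded from $C^\alpha$ matrix fields to $C^{1,\alpha}$ vector fields of mean zero.

The map $(k,\zeta)\mapsto L^{-1}\dv P(k,I+D\zeta)$ is therefore smooth near $(I,0)$ in these spaces. It vanishes at $(I,0)$, and its derivative in $\zeta$ there is minus the identity. The implicit function theorem gives a solution $\zeta$ which tends to zero in $C^{1,\alpha}$ as $k\to I$ in $C^\alpha$.

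For small $\delta$ the map $q\mapsto q'$ is a diffeomorphism, and the system is strongly elliptic along the solution. Since $k$ is smooth, difference quotients and the Schauder estimates for systems in divergence form \cite[Chapter 5]{GM} show that $\zeta$ is smooth. Finally, $h=N-I$ satisfies (\ref{TT}) if $\delta$ is small enough. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{L2}}

Fix $0<t<\tau$, and consider the solutions of (\ref{Jac}) along the orbit of $(q,v)$ which vanish at time $-t$. By hypothesis they are determined by $J(0)$. Hence $\dot J(0)=A_tJ(0)$ for an endomorphism $A_t$ depending smoothly on $(q,v,t)$. These solutions form a Lagrangian subspace for the twisted form, which means that $A_t-A_t^*=Y$. Equation (\ref{Jac}) then becomes
$$
\dot A_t+\partial_tA_t+A_t^*A_t+K=0,
$$
where the dot is taken at fixed $t$.

Since $\pi<4$, there is $\chi\in C_c^\infty(0,\tau)$ with $\int\chi^2=1$ and $\int\chi'^2\le\lambda^2$. Put $A=\int\chi^2A_t\,dt$. Then $A-A^*=Y$, and integration by parts in $t$ gives
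$$
\la(\dot A+K)w,w\ra=|w|^2\int\chi'^2dt-\int|\chi A_tw-\chi'w|^2dt .
$$
We have $Aw=\int\chi\,(\chi A_tw-\chi'w)\,dt$, so by the Cauchy--Schwarz inequality the last integral above is at least $|Aw|^2$. This proves (\ref{Ricc}).

For the bound, take a maximum or minimum of $\la Aw,w\ra$ over $(q,v)\in S$ and $|w|=1$. Transporting $w$ parallel along the orbit shows that $\la\dot Aw,w\ra=0$ there. At this point (\ref{Ricc}) gives $\la Aw,w\ra^2\le|Aw|^2\le\lambda^2+\max_S|K|$. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{L3}}

Let $u\in\R^n$ be the coordinate vector of $e^fv$. Then $k^{1/2}u$ is uniformly distributed on the Euclidean unit sphere, and $|u|^2\le(1-\eps)^{-1}$. The matrix
$E_{ij}=e^{-f}\la B_oZ_i-\nabla_vZ_i,Z_j\ra$ satisfies
$$
\sum_i|B_oZ_i-\nabla_vZ_i|^2=\tr(Ek^{-1}E^T)\ge\frac{|E|^2}{1+\eps}.
$$
The formula for the Christoffel symbols gives
$$
E_{ij}=e^{-f}\la B_oZ_i,Z_j\ra-\frac12\sum_lG_{lij}u_l-\sum_lG^-_{ijl}u_l .
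$$
The first term is a symmetric matrix which annihilates $u$. The second is symmetric and the third is skew. The symmetric part of $E$ therefore sends $u$ to the vector with components $-\frac12\sum_{l,i}G^+_{lij}u_lu_i$. Consequently
$$
|E|^2\ge\sum_{i,j}\Big(\sum_lG^-_{ijl}u_l\Big)^2+\frac{1-\eps}4\sum_j\Big(\sum_{l,i}G^+_{lij}u_lu_i\Big)^2 .
$$
For a vector $x$ and a symmetric matrix $P$, with $\tilde P=k^{-1/2}Pk^{-1/2}$, the second and fourth moments of the sphere give
$$
\int(x\cdot u)^2d\sigma=\frac{x^Tk^{-1}x}{n}\ge\frac{|x|^2}{n(1+\eps)},
$$
$$
\int(u^TPu)^2d\sigma=\frac{2|\tilde P|^2+(\tr\tilde P)^2}{n(n+2)}\ge\frac{2|P|^2}{n(n+2)(1+\eps)^2}.
$$
Applying these to the two sums yields the constants $c_-$ and $c_+$. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{L4}}

Put $T_{ijl}=\partial_ih_{jl}$, and define $T^\pm$ in the same way as $G^\pm$. By (\ref{TT}), every contraction of $T$ over two of its indices vanishes. Let
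$$
\varphi_i=\dv Z_i=\partial_i\log\sqrt{\det g}=n\,\partial_if+\tfrac12\tr\big((k^{-1}-I)\partial_ih\big).
$$
Since $|k^{-1}-I|\le\sqrt n\,\eps/(1-\eps)$, we have
\begin{equation}\label{df}
n|\partial f|\le|\varphi|+\tfrac34\sqrt n\,\eps|T| .
\end{equation}

The endomorphism $g^{-1}\partial_ig$ has trace $2\varphi_i$, and its trace-free part equals that of $k^{-1}\partial_ih$. So (\ref{Q}) gives
\begin{equation}\label{Qbound}
\mathcal Q\le\int_M\Big(\frac{|T|^2}{2(1-\eps)^2}-\frac{n-2}n|\varphi|^2\Big),
\end{equation}
which proves the first assertion.

Next, $G=T+2\,\partial f\otimes I+2\,\partial f\otimes h$. The array $c_-T^-+c_+T^+$ has norm at most $|T|$, and it is orthogonal to $\partial f\otimes I$ because the contractions of $T$ vanish. Using convexity, $|h|\le\sqrt n\,\eps$ and (\ref{df}), we get
\begin{align*}
c_-|G^-|^2+c_+|G^+|^2&\ge c_-|T^-|^2+c_+|T^+|^2-4\sqrt n\,\eps\,|\partial f||T|\\
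&\ge c_-|T^-|^2+c_+|T^+|^2-\frac{4\eps}{\sqrt n}|\varphi||T|-3\eps^2|T|^2 .
\end{align*}
Moreover $|T^\pm|^2=\frac12\big(|T|^2\pm\sum T_{ijl}T_{jil}\big)$. Integrating by parts in $q_i$ and using $\sum_i\partial_ih_{il}=0$, we find
$$
\Big|\int_M\sum T_{ijl}T_{jil}\Big|=\Big|\int_M\sum\varphi_ih_{jl}T_{jil}\Big|\le\sqrt n\,\eps\int_M|\varphi||T| .
$$
Combine these estimates with (\ref{Qbound}), noting that $0\le c_--c_+\le1$ and $(n-2)/n\ge1/3$. The result is
\begin{equation}\label{form}
\int_M\big(c_-|G^-|^2+c_+|G^+|^2\big)-\mathcal Q\ge
\int_M\Big(c_0|T|^2-\frac{(n+8)\eps}{2\sqrt n}|\varphi||T|+\frac13|\varphi|^2\Big),
\end{equation}
where $c_0=\frac12(c_-+c_+)-\frac12(1-\eps)^{-2}-3\eps^2$.

For $n\ge3$ we have $\eps\le1/60$ and $1/(2(n+2))\ge6\eps$. Hence
$$
c_-\ge1-2\eps,\qquad c_+\ge6\eps(1-4\eps),\qquad (1-\eps)^{-2}\le1+2\eps+4\eps^2,
$$
and so $c_0\ge\eps-17\eps^2\ge\frac23\eps$. The absolute value of the mixed term in (\ref{form}) is at most
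$$
\frac16|\varphi|^2+\frac{3(n+8)^2}{160\,n^2}\,\eps|T|^2\le\frac16|\varphi|^2+\frac\eps3|T|^2 .
$$
The integrand on the right of (\ref{form}) is thus at least $\frac\eps3|T|^2+\frac16|\varphi|^2$. Together with (\ref{df}) this proves the lemma. $\Box$

\section{Some Open Problems}

We have not proved Bialy's conjecture for an arbitrary metric, and testing with vector fields on the base cannot be sufficient for it. For $n\ge3$ the torus carries metrics of negative Ricci curvature \cite{L}, and for such a metric (\ref{Z}) holds with $A=0$ for every $Z$. An argument modelled on \cite{BI} meets a different obstacle. It needs the trajectories to minimise the action on the universal cover, and below Ma\~n\'e's critical value the action has no minimisers. One would first have to show that every such level has conjugate points, a question left open in \cite{C}.

The restriction $n\le6$ enters only through the inequality $\gamma_n<2(n-1)$ in Step 1 of the proof of (c). We expect (c) to hold in all dimensions.

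Finally, we do not know whether the H\"older norm in (b) can be replaced by the $C^0$ norm. Theorem \ref{T3} needs only $C^0$ smallness once the coordinates (\ref{TT}) are available, and the H\"older norm is used only to construct them.

\end{document}
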